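\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{sit}[theorem]{}

\title[Cylindrical Mukai fourfolds without Mori theory]
{Cylindrical Mukai fourfolds of genera 9 and 10 without Mori theory}
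\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Zaidenberg obtained cylindrical Mukai fourfolds of genera $9$ and $10$ from the quintic del Pezzo fourfold by two Sarkisov links. We give an elementary proof of their theorem. The graph of each link is defined by bilinear equations, so its fibers are linear spaces, and a local computation then replaces the theory of extremal contractions. We also give short constructions of the centers of the links and of the cylinders.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. A \emph{cylinder} in a smooth projective variety $V$ is a principal Zariski open subset of the form $Z\times\Af^1$, and $V$ is \emph{cylindrical} if it has one. For Picard rank $1$, this is equivalent to the existence of an effective $\mathbb{G}_{\mathrm a}$-action on the affine cone over $V$ (\cite[Cor.\ 3.2]{KPZ}).

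Continuing \cite{PZ14}, Prokhorov and Zaidenberg constructed in \cite{PZ15} Sarkisov links from the quintic del Pezzo fourfold $W$ to Mukai fourfolds of genera $9$ and $10$, and carried cylinders along these links. Later they extended the link in genus $10$ and showed that every Mukai fourfold of this genus contains $\Af^4$ (\cite{PZ17}). For cylinders in genera $7$, $8$ and $9$ obtained from other links, see \cite{HHT, HT}. In all these papers the links are studied by means of extremal contractions. Here we reprove the main results of \cite{PZ15} without this theory.

\subsection{Notation}
A \emph{Mukai fourfold of genus $g$} is a smooth projective fourfold $V$ with $\Pic V=\ZZ\cdot L$, where $L$ is ample, $-K_V=2L$ and $L^4=2g-2$. By $W=W_5\subset\PP^7$ we denote the \emph{quintic del Pezzo fourfold}, a smooth linear section of $\Gr(2,5)\subset\PP^9$ of codimension $2$. It is unique up to isomorphism (\cite{Fujita}). If $H$ is its hyperplane class, then $\Pic W=\ZZ\cdot H$, $-K_W=3H$ and $H^4=5$. Angle brackets denote linear spans. A \emph{conic} may be reducible or non-reduced.

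\subsection{On the content}
The proof in \cite{PZ15} produces a Mori contraction onto a possibly singular fourfold, embeds this fourfold by a very ampleness theorem for singular Mukai varieties, and then removes the singularities using the theorem of Ando \cite{Ando} and the classification of two-dimensional fibers by Andreatta and Wi\'sniewski \cite{AW}. We use none of these results. Instead we observe that the scheme-theoretic fibers of the map in question are linear spaces (Lemma \ref{lem:fibers}). The hypothesis of the theorem leaves only points and lines, and near such a fiber one can write down the equation of a blowup directly (Lemma \ref{lem:blowup}).

The principle that linear syzygies force linear fibers is due to Hulek, Katz and Schreyer \cite{HKS} and Vermeire \cite[Prop.\ 2.8]{Vermeire}; Russo and Staglian\`o \cite{RS} apply it to surfaces in cubic fourfolds. Vermeire's statement excludes centers containing lines, so we prove the version we need. Lemma \ref{lem:blowup} is an easy relative of Castelnuovo's criterion and of Ando's theorem.

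The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} contains the preliminaries and an explicit cylinder in the complement of any hyperplane section of $W$. This replaces \cite[Thm.\ 4.1]{PZ14}, whose proof uses two more links and the classification of singular del Pezzo threefolds. In Section \ref{sec:surfaces} we construct the centers of the links. The links themselves are established in Section \ref{sec:proof}, and Section \ref{sec:remarks} comments on the hypotheses. No result of \cite{PZ14, PZ15} is used in the proofs.

\section{Main results}\label{sec:main}

The first theorem is \cite[Thm.\ 2.1]{PZ15}, except that we do not need the assumptions $F\cong\FF_1$ in case a) and $c_2(W)\cdot F=26$ in case b).

\begin{theorem}\label{thm:link}
Let $F\subset W$ be a smooth surface with $\langle F\rangle\cong\PP^6$, which is either
\begin{enumerate}
\item[\textup{a)}] a rational normal quintic scroll, in which case we put $g=10$, or
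\item[\textup{b)}] an anticanonically embedded sextic del Pezzo surface, in which case we put $g=9$.
\end{enumerate}
Assume that no plane in $W$ meets $F$ along a conic. Let $\rho:\widetilde W\to W$ be the blowup of $F$, with exceptional divisor $D$. Then the quadrics through $F$ define a birational map $\phi$ onto a Mukai fourfold $V=V_{2g-2}\subset\PP^{g+2}$ of genus $g$, and in the resulting diagram
\[
\xymatrix{
D\ar[d]\ar@{^{(}->}[rr]&&\widetilde W\ar[dl]_{\rho}\ar[dr]^{\varphi}&&E\ar[d]\ar@{_{(}->}[ll]\\
F\ar@{^{(}->}[r]&W\ar@{-->}[rr]^{\phi}&&V&S\ar@{_{(}->}[l]
}
\]
the following hold.
\begin{enumerate}
\item The morphism $\varphi$ is the blowup of a smooth surface $S\subset V$, with exceptional divisor $E$.
\item For the hyperplane class $L$ of $V$ one has
\begin{equation}\label{eq:classes}
\begin{aligned}
\varphi^*L&\sim 2\rho^*H-D, &\qquad E&\sim\rho^*H-D,\\
\rho^*H&\sim\varphi^*L-E, & D&\sim\varphi^*L-2E.
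\end{aligned}
\end{equation}
\item The map $\phi^{-1}$ is the projection from $\langle S\rangle$.
\item In case \textup{a)}, $S\subset\PP^4$ is a normal cubic scroll and $c_2(V)\cdot S=7$. In case \textup{b)}, $S\subset\PP^3$ is a quadric and $c_2(V)\cdot S=5$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:complements}
In this situation $\rho(E)=W\cap\langle F\rangle$ is a singular hyperplane section of $W$, the divisor $\varphi(D)$ is a hyperplane section of $V$ singular along $S$, and $\phi$ induces an isomorphism
\[
W\setminus\rho(E)\cong V\setminus\varphi(D).
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:proof}. The next one is proved in Section \ref{sec:prelim}; for earlier $\Af^2$-cylinders in $W$, see \cite[\S 4]{PZ20}.

\begin{theorem}\label{thm:cylinder}
The complement of any hyperplane section of $W$ has a Zariski open subset isomorphic to $(\CC^*)^2\times\Af^2$.
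\end{theorem}

\begin{corollary}\label{cor:cylinder}
All the fourfolds $V$ of Theorem \textup{\ref{thm:link}} are cylindrical. Such fourfolds exist for both $g=9$ and $g=10$.
\end{corollary}

\begin{proof}
By Theorems \ref{thm:complements} and \ref{thm:cylinder}, $V$ has an open subset $(\CC^*)^2\times\Af^2$. It is affine, so its complement is a divisor. This divisor is ample since $\Pic V=\ZZ\cdot L$, so the open subset is principal. Existence follows from Proposition \ref{prop:surfaces}.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\begin{sit}\label{sit:model}
Let $e_0,\dots,e_4$ be the standard basis of $\CC^5$. We view the Pl\"ucker coordinates $p_{ij}$ as skew forms on $\CC^5$ and put
\[
\omega_1=p_{02}+p_{13},\qquad \omega_2=p_{03}+p_{14}.
\]
Every nonzero combination of $\omega_1$ and $\omega_2$ has rank $4$. A hyperplane $\{\omega=0\}$ is tangent to $\Gr(2,5)$ at a subspace $U$ only if $U\subset\ker\omega$, which forces $\rk\omega\le2$. Hence we may take
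\[
W=\Gr(2,5)\cap\{\omega_1=\omega_2=0\}.
\]
As the Grassmannian is arithmetically Cohen--Macaulay, $W$ is projectively normal, and its ideal is generated by five linearly independent quadrics.

The chart $\{p_{01}\ne0\}$ of $W$ consists of the row spaces of the matrices
\[
\begin{pmatrix}1&0&z_0&z_1&z_2\\0&1&z_1&z_2&z_3\end{pmatrix}.
\]
This is the well known open subset $\Af^4\subset W$, cf.\ \cite{Fujita, Prokhorov}. Up to sign, the Pl\"ucker coordinates restrict to $1$, the $z_i$, and the three quadratic forms in the $z_i$ that define a twisted cubic in $\PP^3$.
\end{sit}

\begin{proof}[Proof of Theorem \textup{\ref{thm:cylinder}}]
On this chart a hyperplane section is given by a nonzero polynomial $f$ of degree at most $2$. The case $\deg f\le1$ is clear. Otherwise the quadratic part of $f$ vanishes on a twisted cubic, so it is not a square. In suitable linear coordinates it equals $w_1w_2+q(w_3,w_4)$, and then
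\[
f=(w_1+c)\,w_2+h(w_1,w_3,w_4),\qquad c\in\CC.
\]
The functions $w_1+c$, $f$, $w_3$, $w_4$ map the open set $\{(w_1+c)f\neq0\}$ isomorphically onto $(\CC^*)^2\times\Af^2$.
\end{proof}

\begin{sit}\label{sit:syzygies}
We need one standard fact about the surfaces $F\subset\PP^6$ of Theorem \ref{thm:link}: \emph{the ideal of $F$ is generated by $g$ linearly independent quadrics, and the relations among them are generated by relations with linear coefficients.}

Indeed, $F$ is arithmetically Cohen--Macaulay, being a scroll of minimal degree or a linear section of $\PP^2\times\PP^2$. So it has the graded Betti numbers of its general hyperplane section. The latter is a rational normal quintic or an elliptic normal sextic in $\PP^5$, and lies on $21-11=10$ or $21-12=9$ independent quadrics. Finally, a smooth curve of genus $p$ embedded by a complete linear system of degree at least $2p+3$ is projectively normal, and its ideal is generated by quadrics with linear first syzygies (\cite[Thm.\ 4.a.1]{Green}; for our cases $p=0,1$ see also the textbook \cite[Ch.\ 6]{Eisenbud}).
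\end{sit}

\begin{sit}
Let $\sigma$ be the blowup of a smooth surface $T$ in a smooth projective fourfold. If $G$ is the exceptional divisor and $\NN$ is the normal bundle of $T$, then (\cite[Cor.\ 4.2.2]{Fulton})
\begin{equation}\label{eq:segre}
\sigma_*G^2=-T,\qquad \sigma_*G^3=-c_1(\NN),\qquad G^4=c_2(\NN)-c_1(\NN)^2.
\end{equation}
\end{sit}

The following lemma recognizes such a blowup from its fibers. The image is not assumed to be normal.

\begin{lemma}\label{lem:blowup}
Let $Y\subset\PP^m\times\PP^n$ be a smooth projective fourfold, let $\varphi:Y\to\PP^n$ be the second projection, and let $V=\varphi(Y)$. Suppose that every nonempty scheme-theoretic fiber of $\varphi$ is either a reduced point or a line $C\subset\PP^m$ with $K_Y\cdot C=-1$. Then $V$ is smooth, and $\varphi:Y\to V$ is an isomorphism or the blowup of a smooth, possibly disconnected, surface.
\end{lemma}

\begin{proof}
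The assertion can be checked locally on $V$ in the analytic topology. Fix $v\in V$ and affine coordinates $t_1,\dots,t_n$ centered at $v$. Their pullbacks generate the ideal of the fiber over $v$. Since $Y$ is compact, any neighborhood of this fiber contains the full preimage of a neighborhood of $v$. So it suffices to describe $\varphi$ near the fiber. If the fiber is a reduced point, then $\varphi$ is an embedding near it, and we are done.

Let the fiber be a line $C$, with normal bundle $\NN$ in $Y$. The bundle $\NN^\vee$ is generated by the $dt_i$ and has degree $K_Y\cdot C+2=1$. Hence $\NN^\vee\cong\OO(1)\oplus\OO^{\oplus2}$ and $h^0(\NN^\vee)=4$. So we may assume that $dt_1,\dots,dt_4$ generate $\NN^\vee$. Dually, they embed $\NN$ in $\OO^{\oplus4}$ as a subbundle with quotient $\OO(1)$.

Let $r:\PP^m\dashrightarrow C=\PP^1$ be a linear projection that is the identity on $C$. Near $C$ in $Y$ consider the map
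\[
j=(t_1,\dots,t_4;\,r)\quad\text{with values in}\quad \CC^4\times\PP^1 .
\]
It is injective on $C$ and immersive at the points of $C$. Therefore it identifies a neighborhood $\Omega$ of $C$ with a closed smooth hypersurface in $\Delta\times\PP^1$, where $\Delta$ is a small polydisc around $0\in\CC^4$. The normal bundle of this hypersurface restricts to $\OO^{\oplus4}/\NN\cong\OO(1)$ on $C=\{0\}\times\PP^1$. Every line bundle on $\Delta\times\PP^1$ comes from $\PP^1$, so $\Omega$ has an equation
\[
\alpha\,u_0+\beta\,u_1=0,
\]
where $(u_0:u_1)\in\PP^1$ and $\alpha,\beta$ are holomorphic functions on $\Delta$ vanishing at $0$. The smoothness of $\Omega$ along $C$ means that $u_0\,d\alpha+u_1\,d\beta\neq0$ at $0$ for all $(u_0:u_1)$. Thus $d\alpha$ and $d\beta$ are independent at $0$. After shrinking $\Delta$, the map $\Omega\to\Delta$ is the blowup of the smooth surface $\{\alpha=\beta=0\}$.

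The functions $t_5,\dots,t_n$ on $\Omega$ descend to the complement of this surface, and extend to $\Delta$ by Hartogs' theorem. Hence $\varphi(\Omega)$ is the graph of a holomorphic map on $\Delta$. So it is smooth, and $\Omega\to\varphi(\Omega)\cong\Delta$ is the above blowup.
\end{proof}

\section{Construction of the surfaces $F\subset W$}\label{sec:surfaces}

\begin{proposition}\label{prop:surfaces}
The fourfold $W$ contains a rational normal quintic scroll $F\cong\FF_1$, and also an anticanonically embedded smooth sextic del Pezzo surface $F$, such that no plane in $W$ meets $F$ along a conic.
\end{proposition}

In \cite[\S 4]{PZ15} the sextic is obtained by projecting the flag threefold from a point, and the scroll by a further link, between $W$ and a quadric. We make that projection explicit and use it for both surfaces.

\begin{construction}
In the notation of \ref{sit:model}, consider the subspaces
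\[
A=\langle e_4,\ e_0+e_3,\ e_1-e_2\rangle,\qquad
B=\langle e_4,\ e_0-e_3,\ e_1+e_2\rangle
\]
of $\CC^5$. The planes $\PP(A)$ and $\PP(B)$ meet only at $o=[e_4]$. On $A\times B$ the form $\omega_1$ vanishes, while $\omega_2$ is a perfect pairing: its matrix is antidiagonal with entries $-1,-2,1$. Thus
\[
X=\{(a,b)\in\PP(A)\times\PP(B)\mid\omega_2(a,b)=0\}\subset\PP(A\otimes B)
\]
is the flag threefold, and it contains the point $P=(o,o)$. The kernel of the wedge product $A\otimes B\to\bigwedge^2\CC^5$ is spanned by $e_4\otimes e_4$. Therefore
\[
\pi:X\setminus\{P\}\longrightarrow W,\qquad (a,b)\longmapsto a\wedge b,
\]
is the linear projection from $P$.
\end{construction}

\begin{lemma}\label{lem:skew}
Let $(a,b)$ and $(a',b')$ be points of $X\setminus\{P\}$ with $a\ne a'$ and $b\neq b'$. If their images lie on a plane in $W$, then both lines $\langle a,a'\rangle$ and $\langle b,b'\rangle$ pass through $o$.
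\end{lemma}

\begin{proof}
The bivector $a\wedge b+a'\wedge b'$ is decomposable, so $a\wedge b\wedge a'\wedge b'=0$. Hence the two lines meet, and they can only do so at $o$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:surfaces}}]
A line $l$ on either surface has $l^2\le 0$, so $p_a(2l)=l^2-1<0$. A conic has arithmetic genus $0$, so only reduced conics need to be considered.

a) Take a smooth conic $\Gamma\subset\PP(B)$ through $o$, and let $Z\subset X$ be its preimage. We identify $\Gamma$ with $\PP^1$ and, via $\omega_2$, the space $A$ with the space of binary quadratic forms. A point of $Z$ is then a form with a marked root. The marked root and the remaining one identify $Z$ with $\PP^1\times\PP^1$. The coordinates of $\PP(A)$ restrict to the symmetric forms of bidegree $(1,1)$, and those of $\PP(B)$ to the forms of bidegree $(2,0)$. Their products span the forms of bidegree $(3,1)$, so $Z\subset\PP^7$ is the rational normal scroll of type $(3,3)$.

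Let $\Theta=\PP^1\times\{\mathrm{pt}\}\subset Z$ be the twisted cubic through $P$. The projection from $P$ sends $Z$ to a rational normal scroll $F\subset W$ of type $(2,3)$, so $F\cong\FF_1$, and it sends $\Theta$ to the directrix conic. This is the only conic on $F$. Take two distinct points $(a,b)$ and $(a',b')$ of $\Theta\setminus\{P\}$. Both projections of $X$ are injective on $\Theta$. Hence $a\neq a'$, and $b,b',o$ are three distinct points of $\Gamma$, which cannot be collinear. By Lemma \ref{lem:skew}, the plane of the conic does not lie in $W$.

b) Let $Z$ be a smooth hyperplane section of $X$ with $P\notin Z$. This is an anticanonically embedded sextic del Pezzo surface. Since $P\notin\langle Z\rangle$, the same is true of $F=\pi(Z)\subset W$.

Let $\Theta\subset Z$ be a conic. The fibers of the two projections of $X$ are lines, so neither projection contracts $\Theta$. Thus $\Theta$ is a curve of bidegree $(1,1)$ in $l\times l'$, for some lines $l\subset\PP(A)$ and $l'\subset\PP(B)$. Since the pairing $\omega_2$ is perfect, $l\times l'\not\subset X$, and so $X\cap(l\times l')=\Theta$. Therefore $P\notin l\times l'$, that is, one of $l$, $l'$ misses $o$. Whether smooth or reducible, $\Theta$ has two points $(a,b)$, $(a',b')$ with $a\ne a'$ and $b\ne b'$. By Lemma \ref{lem:skew}, the plane of $\pi(\Theta)$ does not lie in $W$.
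\end{proof}

\section{Proof of Theorems \ref{thm:link} and \ref{thm:complements}}\label{sec:proof}

Choose coordinates $x_0,\dots,x_7$ on $\PP^7$ with $\langle F\rangle=\{x_0=0\}$. Let $M=W\cap\langle F\rangle$, and let $\II\subset\OO_W$ be the ideal sheaf of $F$.

\begin{lemma}\label{lem:presentation}
We have $h^0(\II(2))=g+3$, and a basis of $H^0(\II(2))$ gives an exact sequence
\begin{equation}\label{eq:presentation}
\OO_{\PP^7}(-1)^{\oplus s}\longrightarrow\OO_{\PP^7}^{\oplus(g+3)}\longrightarrow\II(2)\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_g\in\CC[x_1,\dots,x_7]$ be the quadrics of \ref{sit:syzygies}. Together with the eight products $x_0x_i$ they form a basis of the quadrics through $F$ in $\PP^7$, and they generate the ideal of $F$ in degrees $\ge2$. Consider a relation
\[
\sum_i a_i\cdot x_0x_i+\sum_j b_j\cdot q_j=0 .
\]
Writing $q_j=\sum_i l_{ij}x_i$ we get the linear relations $x_0\cdot q_j=\sum_i l_{ij}\cdot x_0x_i$. Modulo these, we may assume that the $b_j$ do not involve $x_0$. Then $\sum b_jq_j=0$ and $\sum a_ix_i=0$ separately. The first of these relations is generated by linear ones by \ref{sit:syzygies}, and the second by the Koszul relations, which are linear too.

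So the ideal generated by our $g+8$ quadrics is presented by a matrix of linear forms. Pass to a basis of these quadrics that includes the five equations of $W$. Deleting the corresponding five rows of the matrix gives a presentation of the quotient by the ideal of $W$, whence \eqref{eq:presentation}. The other $g+3$ quadrics form a basis of $H^0(\II(2))$, because $W$ is projectively normal.
\end{proof}

\begin{sit}\label{sit:setup}
By Lemma \ref{lem:presentation}, the blowup $\widetilde W$ is the closure in $\PP^7\times\PP^{g+2}$ of the graph of $\phi$. Let $\varphi$ be its second projection, and let $V=\varphi(\widetilde W)$. We write $H$ and $L$ also for the pullbacks to $\widetilde W$ of the two hyperplane classes. Thus $\varphi$ is given by the complete linear system $|L|=|2H-D|$. For the moment we \emph{define} $E$ as the effective divisor $\rho^*M-D$. Then the relations \eqref{eq:classes} hold, and
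\begin{equation}\label{eq:K}
-K_{\widetilde W}\sim3H-D\sim H+L\sim 2H+E\sim2L-E .
\end{equation}

The quadrics $x_0x_i$ are linearly independent on $W$, and we take them as the first coordinates $y_0,\dots,y_7$ on $\PP^{g+2}$. If $\varepsilon$ is the equation of $E$, then
\begin{equation}\label{eq:y}
\varphi^*y_i=\varepsilon\cdot\rho^*x_i,\qquad i=0,\dots,7 .
\end{equation}
In particular, $E$ is the scheme-theoretic preimage of the linear space
\[
\Lambda=\{y_0=\dots=y_7=0\}\cong\PP^{g-6}.
\]
\end{sit}

\begin{lemma}\label{lem:fibers}
Every scheme-theoretic fiber of $\varphi:\widetilde W\to V$ is a reduced point or a line $C\subset\PP^7$ with $K_{\widetilde W}\cdot C=-1$.
\end{lemma}

\begin{proof}
Since $F$ and $W$ are smooth, $\II$ is locally generated by a regular sequence. So its Rees algebra equals its symmetric algebra, and $\widetilde W=\operatorname{Proj}\operatorname{Sym}\II(2)$. By \eqref{eq:presentation}, the scheme $\widetilde W$ is therefore cut out in $\PP^7\times\PP^{g+2}$ by $s$ bilinear equations. Hence every fiber of $\varphi$ is, as a scheme, a linear subspace of $\PP^7$ contained in $W$.

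Suppose that a fiber contains a plane $T$. Then $T\not\subset D$, as $F$ is not a plane. Since $L|_T\sim0$, we have $D|_T\sim2H|_T$. So $\rho(T)\cap F\cong T\cap D$ is a conic, contrary to the hypothesis. The last assertion follows from $-K_{\widetilde W}\sim H+L$.
\end{proof}

\begin{lemma}\label{lem:contraction}
The variety $V$ is smooth, and $\varphi$ is the blowup of a smooth connected surface $S$, with exceptional divisor $E$. Moreover, $\Pic V=\ZZ\cdot L$ and $-K_V\sim2L$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:fibers} and \ref{lem:blowup}, $V$ is smooth and $\varphi$ is an isomorphism or the blowup of a smooth surface $S$.

Suppose that $\varphi$ is an isomorphism. Then it embeds $E$ in $\Lambda$, hence in $\PP^4$. A divisor on a smooth fourfold has pure dimension $3$ and no embedded components, so $E$ becomes a hypersurface in $\PP^4$, of some degree $k\ge1$. Adjunction in $\PP^4$ and in $\widetilde W$ gives $(5-k)L|_E\sim-K_E\sim2H|_E$. Taking cubes, we get
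\[
k(5-k)^3=8H^3\cdot E=40 .
\]
But the positive values of the left hand side are $64$, $54$, $24$ and $4$.

So $\varphi$ is a blowup, and $S$ is connected because $\rk\Pic\widetilde W=2$. For a line $C$ contracted by $\varphi$ we have $D\cdot C=2$ and $E\cdot C=-1$. The divisor $M$ is prime, as it generates $\Pic W$. Thus $E=\widetilde M+\mu D$, where $\widetilde M$ is the proper transform of $M$ and $\mu\ge0$. Now $\widetilde M\cdot C=-1-2\mu<0$. Hence $\widetilde M$ contains all the lines $C$, and so it is the exceptional divisor. Then $\widetilde M\cdot C=-1$, which gives $\mu=0$ and $E=\widetilde M$.

By \eqref{eq:classes}, $L$ and $E$ form a basis of $\Pic\widetilde W$. So $\Pic V=\ZZ\cdot L$, and $-K_V\sim 2L$ by \eqref{eq:K}.
\end{proof}

\begin{proof}[End of the proof of Theorem \textup{\ref{thm:link}}]
Assertions (i) and (ii) are now established. A linear form vanishes on $S$ if and only if its pullback is $\varepsilon$ times a section of $H$. By \eqref{eq:y} this means that $\langle S\rangle=\Lambda$. The same formula shows that $\phi^{-1}=(y_0:\dots:y_7)$ is the projection from $\Lambda$. This proves (iii).

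Put $d=\deg F=15-g$. In both cases $H\cdot K_F=d-12$, so that $H\cdot c_1(\NN_{F/W})=4d-12$. By \eqref{eq:segre},
\begin{equation}\label{eq:numbers}
H^4=5,\quad H^3\cdot D=0,\quad H^2\cdot D^2=-d,\quad H\cdot D^3=12-4d .
\end{equation}
Substituting $L\sim2H-D$ and $E\sim H-D$, we find
\[
H^3\cdot E=5,\qquad H^2\cdot L\cdot E=10-d,\qquad H\cdot L^2\cdot E=8-d .
\]
Also $L^3\cdot E=0$, since $E$ is contracted. As $E\sim L-H$, it follows that
\begin{align*}
L^4&=H^4+(H^3+H^2L+HL^2+L^3)\cdot E=28-2d=2g-2,\\
E^4&=(L-H)^3\cdot E=1 .
\end{align*}
Thus $V$ is a Mukai fourfold of genus $g$.

The class $H$ has degree $1$ on the fibers of $E\to S$, so $\deg S=H\cdot L^2\cdot E=8-d$. In case a), $S$ is a smooth surface of degree $3$ spanning $\PP^4$, that is, a normal cubic scroll. In case b) it is a smooth quadric in $\PP^3$. Let $\NN=\NN_{S/V}$. The class $c_1(\NN)=2L|_S+K_S$ is that of a ruling in case a), and is zero in case b). In both cases $c_1(\NN)^2=0$, so $c_2(\NN)=E^4=1$ by \eqref{eq:segre}. Therefore
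\[
c_2(V)\cdot S=c_2(S)-K_S\cdot c_1(\NN)+c_2(\NN)=
\begin{cases}
4+2+1=7&\text{in case a)},\\
4+0+1=5&\text{in case b)}.
\end{cases}
\]
This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:complements}}]
We have seen that $\rho(E)=M$ and $\rho^*M=D+E$. If $M$ were smooth, then $\Pic M=\ZZ\cdot H$ by the Lefschetz theorem. The divisor $F\subset M$, being of degree less than $10$, would be a hyperplane section of $M$. This is impossible since $\langle F\rangle=\langle M\rangle$.

From $D\sim L-2E$ we see that $\varphi(D)$ is a hyperplane section of $V$ and that $\varphi^*\varphi(D)=D+2E$. So $\varphi(D)$ has multiplicity $2$ along $S$. Both $W\setminus M$ and $V\setminus\varphi(D)$ are isomorphic to $\widetilde W\setminus(D\cup E)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The Chern number of the sextic}
The condition $c_2(W)\cdot F=26$ imposed in \cite{PZ15} in case b) follows from the condition on conics. Indeed, \eqref{eq:numbers} and the equality $(2H-D)^4=16$ give $D^4=-16$. Since $c_1(\NN_{F/W})=2H|_F$, formula \eqref{eq:segre} yields $c_2(\NN_{F/W})=-16+24=8$. Hence $c_2(W)\cdot F=6+12+8=26$. In particular, the surfaces of Proposition \ref{prop:surfaces} satisfy all the assumptions of \cite[Thm.\ 2.1]{PZ15}.

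\subsection{The condition on conics}
This condition was used only in Lemma \ref{lem:fibers}, and it is necessary for Theorem \ref{thm:link}(i). If a plane in $W$ meets $F$ along a conic, then all quadrics through $F$ restrict to multiples of the equation of that conic. So the plane lifts to a fiber of $\varphi$, and $\varphi$ is not the blowup of a smooth surface in a smooth fourfold. For scrolls, the links that arise in this case are described in \cite{PZ17}.

\end{document}
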